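\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Finitely many translates determine a polytope]{Lattice point counts of
finitely many translates determine a real polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polytope $P\subset\R^d$ with arbitrary real vertices and for $w\in\Z^d$,
let $L_{P+w}(s)$, $s>0$, be the number of lattice points in $s(P+w)$. The
infinite family of all these functions is known to determine $P$, and it has
been asked whether finitely many of them do. We answer this question in two
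ways. For every $P$ there are $d+1$ integer translates that distinguish $P$
from \emph{all} other compact convex sets, and for $d\geq2$ no $d$ translates
ever do. Moreover, the explicit translates $(t,t^2,\ldots,t^d)$,
$1\leq t\leq18d^4n^6$, distinguish \emph{any} two polytopes that have at most
$n$ facets together, whatever their size, position and arithmetic nature.\\
{\bf Keywords:} Real Ehrhart function; irrational polytopes; reconstruction.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a compact convex set, with $d\geq2$. To each $w\in\Z^d$
attach the \emph{real Ehrhart function} of the translate $K+w$,
\begin{equation}\label{eq-L}
s\,\mapsto\,L_{K+w}(s)\,:=\,\#\bigl(s(K+w)\cap\Z^d\bigr),\qquad s>0.
\end{equation}
At integer values of $s$ this function does not depend on $w$, and it is far
from determining $K$. At real values of $s$ it does depend on $w$, so every
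new translate may bring new information. We are interested in how many
translates are needed to recover $K$.

Dilation by non-integer factors was studied for rational polytopes by Linke
\cite{linke}. Royer \cite{royer1} proved that a rational polytope is
determined, among rational polytopes, by the whole family
$(L_{K+w})_{w\in\Z^d}$. His method is to locate the facets from the
discontinuities of these functions. In \cite{royer2} he obtained the analogous
statement for symmetric convex bodies. Recently, Rocha-Neves \cite{rocha}
proved it for all convex bodies by Fourier analysis. In a related model, with
all real translations and no dilation, Freyer and Hofst\"atter \cite{freyer}
showed that a convex body is determined up to an integer translation.

Each of these uniqueness theorems assumes infinitely many translates. The
paper \cite{rocha} closes with the \emph{finite-translate problem}: is there a
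finite set $W\subset\Z^d$ such that the identities $L_{P+w}=L_{Q+w}$,
$w\in W$, force two polytopes $P$ and $Q$ to be equal? As worded there, $W$
may depend on both $P$ and $Q$, and in that reading a single vector is
supplied by the uniqueness theorem itself. The substance of the problem is to
choose $W$ without knowing $Q$, or without knowing either polytope. Two
difficulties then appear. The unknown body may be very long, thin and remote,
so that no translation is large in comparison with it. And an irrational facet
produces discontinuities in a dense subgroup of $\R$, where they may cancel
those of other facets.
\vspace{0.2cm}

\noindent
{\bf Contribution:} We solve the problem in both of these stronger forms, for
polytopes with arbitrary real vertices. Both solutions use integer points of
the moment curve
\begin{equation}\label{eq-moment}
t\,\mapsto\,w(t)\,:=\,(t,t^2,\ldots,t^d).
\end{equation}

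When $P$ is known, Theorem \ref{th-one} gives $d+1$ translates that
distinguish $P$ from every other compact convex set. The first $d$ of them are
arbitrary affinely independent vectors. The number $d+1$ is optimal for
\emph{every} $P$, by Proposition \ref{prop-lower}.

When neither polytope is known, Theorem \ref{th-all} shows that the set
\[
\{w(t)\,:\,t=1,2,\ldots,18d^4n^6\}
\]
distinguishes any two polytopes that have at most $n$ facets together. This
set has polynomial size and depends on nothing but $d$ and $n$.

\section{Ehrhart functions of translates}

\subsection{Notation and definitions}

A \emph{polytope} always means a convex polytope of full dimension in $\R^d$,
and no rationality is assumed. The Euclidean norm is written $|x|$, and
$\one_X$ is the indicator function of a set $X$. If $K$ is a compact convex
set of positive volume, then $\|\cdot\|_K$ is the norm whose unit ball is
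$K-K$. The $\Q$-span of a subgroup $G\subset\R$ is written $\Q G$.

\begin{definition}
Two compact convex sets $K,K'\subset\R^d$ \emph{agree at} $w\in\Z^d$ if
$L_{K+w}(s)=L_{K'+w}(s)$ for every real $s>0$.
\end{definition}

Since $s^{-d}L_{K+w}(s)\to\vol K$ as $s\to\infty$, sets that agree at some $w$
have the same volume. For $U\in\GL_d(\Z)$ we have $L_{UK+Uw}=L_{K+w}$. It is
often convenient to put $\tau=1/s$, so that
\begin{equation}\label{eq-tau}
L_{K+w}(1/\tau)\,=\,\sum_{z\in\Z^d}\one_K(\tau z-w).
\end{equation}
Each term is the indicator function of a relatively closed interval of
$(0,\infty)$, possibly empty. For $\tau$ bounded away from zero, only finitely
many terms occur.

\subsection{At least $d+1$ translates are needed}

\begin{proposition}\label{prop-lower}
For every polytope $P$ and all $w_1,\ldots,w_d\in\Z^d$, some polytope
$Q\neq P$ agrees with $P$ at $w_1,\ldots,w_d$.
\end{proposition}

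\begin{proof}
There are $b\in\Z^d\setminus\{0\}$ and $\beta\in\Z$ with
$\langle b,w_i\rangle=\beta$ for all $i$. As $d\geq2$, there is also
$v\in\Z^d\setminus\{0\}$ with $\langle b,v\rangle=0$. Put
\[
Ux:=x+\langle b,x\rangle v,\qquad g(x):=x+(\langle b,x\rangle+\beta)v.
\]
Then $U\in\GL_d(\Z)$ and $g(x)+w_i=U(x+w_i)$. Hence $Q:=g(P)$ agrees with $P$
at each $w_i$. Some $x\in P$ has $\langle b,x\rangle+\beta\neq0$, and its
orbit under $g$ is unbounded. Therefore $g(P)\neq P$.
\end{proof}

\noindent
\textbf{Example:} The square $[0,1]^2$ and the parallelogram with vertices
$(0,0)$, $(1,0)$, $(1,1)$, $(2,1)$ agree at $(k,0)$ for every $k\in\Z$. So
even infinitely many translates may fail if they are badly placed.

\section{Determining a given polytope: A geometric approach}

Throughout this section $t$ is a positive integer and $M:=t^d$ is the last
coordinate of $w(t)$.

\begin{theorem}\label{th-one}
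Let $P\subset\R^d$ be a polytope and let $w_1,\ldots,w_d\in\Z^d$ be affinely
independent. Let $U\in\GL_d(\Z)$ be such that its last column is parallel
neither to the affine hull of $w_1,\ldots,w_d$ nor to a facet of $P$. Then
there is $t_0$ such that, for every integer $t\geq t_0$, the only compact
convex set that agrees with $P$ at the $d+1$ vectors
\[
w_1,\ \ldots,\ w_d,\ Uw(t)
\]
is $P$ itself.
\end{theorem}

Such a matrix $U$ exists, because finitely many linear hyperplanes cannot
contain all primitive vectors, and every primitive vector belongs to a basis
of $\Z^d$. After applying $U^{-1}$ to all the data, we may and do assume that
$U$ is the identity. We call the direction of the last unit vector $e_d$
\emph{vertical}.

The vector $w(t)$ is used twice. It helps to confine the unknown set to a cube
that does not depend on $t$, and inside that cube it reveals many chords
exactly. We begin with the chords.

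\subsection{Chords from a single translate}

Fix $R\geq1$. Call a line \emph{$(R,t)$-visible} if it has the form
$\R z-w(t)$, where $z\in\Z^d$ and $1\leq z_d\leq M/(4R)$.

\begin{lemma}\label{lem-chord}
Let $K\subset[-R,R]^d$ be compact and convex, and let $\ell=\R z-w(t)$ be
$(R,t)$-visible. If $\tau z-w(t)\in[-R,R]^d$, then $\tau>0$ and
\begin{equation}\label{eq-chord}
L_{K+w(t)}(1/\tau)\,=\,\one_K(\tau z-w(t)).
\end{equation}
In particular, two such sets that agree at $w(t)$ have the same intersection
with $\ell$.
\end{lemma}

\begin{proof}
Visibility implies $M\geq4R$. The last coordinate gives
$\tau z_d\geq M-R\geq3M/4$, so $\tau\geq3R$. The cube has side $2R$, and so it
contains no second point of $\tau\Z^d-w(t)$. Now use (\ref{eq-tau}).
\end{proof}

\begin{lemma}\label{lem-dense}
Fix $R\geq1$ and $x\in\R^{d-1}$. For all large $t$ there is an $(R,t)$-visible
line
\[
\{(x^{(t)}+\eta\,v^{(t)},\,\eta)\,:\,\eta\in\R\},
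\]
where $x^{(t)}\to x$ and $v^{(t)}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $\theta:=1/(5R)$. Let $k=\sum_{j=1}^dk_jt^{j-1}$, with digits
$k_j\in\{0,\ldots,t-1\}$. The fractional part of $k/t^j$ lies in
$[k_j/t,(k_j+1)/t)$. So the digits can be chosen to bring these $d$ fractional
parts within $1/t$ of any prescribed values in $[0,1)$. Prescribe $\theta$ for
$j=d$, and the fractional part of $-\theta x_i$ for $j=d-i$, $1\leq i<d$. We
obtain $k$ and integers $z_1,\ldots,z_{d-1}$ such that
\[
|k/M-\theta|\leq1/t,\qquad|kt^{i-d}+\theta x_i-z_i|\leq1/t\quad(1\leq i<d).
\]
Set $z_d:=k$. For large $t$ the line $\R z-w(t)$ is $(R,t)$-visible. Its point
with last coordinate zero has the other coordinates
\[
x^{(t)}_i\,=\,\frac Mk\,\bigl(z_i-kt^{i-d}\bigr)\,\longrightarrow\,x_i,
\]
and its slopes are $v^{(t)}_i=z_i/k=t^{i-d}+O(1/k)\to0$.
\end{proof}

\subsection{An a priori bound}

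\begin{lemma}\label{lem-norm}
Let $K$ be a compact convex set of positive volume, let $w\in\Z^d$, and let
$0<\alpha<\beta$. If $\tau\mapsto L_{K+w}(1/\tau)$ is constant and positive on
$(\alpha,\beta)$, then
\[
\|x+w\|_K\,\leq\,\frac{\beta}{\beta-\alpha}\qquad\hbox{for every }x\in K.
\]
\end{lemma}

\begin{proof}
On $(\alpha,\beta)$ the sum (\ref{eq-tau}) is finite and its terms are upper
semicontinuous. Each term is a constant minus the sum of the others, so it is
lower semicontinuous as well. Each term is therefore constant, and one of them
equals $1$. For the corresponding $z$, both $\alpha z-w$ and $\beta z-w$
belong to the closed set $K$. Hence $\|z\|_K\leq1/(\beta-\alpha)$, and
\[
\|x+w\|_K\,\leq\,\|x-(\alpha z-w)\|_K+\alpha\|z\|_K
\,\leq\,1+\frac{\alpha}{\beta-\alpha}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-bound}
In the setting of Theorem \ref{th-one}, with $U$ the identity, there are
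$R\geq1$ and $t_1$ with the following property. If $t\geq t_1$ and a compact
convex set $K$ agrees with $P$ at $w_1,\ldots,w_d,w(t)$, then
$K\subset[-R,R]^d$.
\end{proposition}

\begin{proof}
All constants below, including the thresholds for $t$, depend only on $P$ and
$w_1,\ldots,w_d$. We have $\vol K=\vol P>0$. Fix $x\in K$.

For each $i$, the function $\tau\mapsto L_{P+w_i}(1/\tau)$ is positive for
small $\tau$ and has a locally finite set of discontinuities. So it is
constant and positive on some open interval. The same function belongs to $K$,
and Lemma \ref{lem-norm} gives
\begin{equation}\label{eq-near}
\|x+w_i\|_K\,\leq\,C\qquad(1\leq i\leq d).
\end{equation}

Next choose $R_0\geq1$ with $P\subset[-R_0,R_0]^d$, and apply Lemma
\ref{lem-dense} to a vertical line through the interior of $P$. For some
$\delta>0$ and all large $t$, we get an $(R_0,t)$-visible line $\R z-w(t)$
that meets $P$ in a segment whose last coordinate runs over an interval
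$[a,b]$ with $b-a\geq\delta$. By (\ref{eq-chord}), applied to $P$,
\[
L_{P+w(t)}(1/\tau)=1\qquad\hbox{for}\quad
\frac{M+a}{z_d}<\tau<\frac{M+b}{z_d}.
\]
Lemma \ref{lem-norm}, applied to $K$, now gives, after enlarging $C$,
\begin{equation}\label{eq-far}
\|x+w(t)\|_K\,\leq\,\frac{M+b}{b-a}\,\leq\,CM.
\end{equation}

By (\ref{eq-near}) and (\ref{eq-far}), each of the $d$ vectors
\[
w_2-w_1,\ \ldots,\ w_d-w_1,\ \frac{w(t)-w_1}{M}
\]
has $K$-norm at most $2C$. The last one tends to $e_d$, so these vectors tend
to a basis of $\R^d$. Consequently, for large $t$, the body $K-K$ contains a
Euclidean ball of a fixed radius $\rho>0$ about the origin.

Let $D$ be the diameter of $K$. Then $K-K$ contains a cone of height $D$ over
a $(d-1)$-dimensional ball of radius $\rho$. On the other hand, the
Rogers--Shephard inequality \cite{rogers} states that
$\vol(K-K)\leq\binom{2d}{d}\vol K$. Thus $D$ is bounded by a constant.
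Finally, (\ref{eq-near}) gives $|x+w_1|\leq CD$ for every $x\in K$.
\end{proof}

\subsection{Recovering the facets}

We certify a facet by $d+1$ boundary points, one of which lies inside the
simplex spanned by the others. This device is familiar from geometric probing;
see \cite{cole,dobkin}.

\begin{proof}[Proof of Theorem \ref{th-one}]
Take $R$ and $t_1$ from Proposition \ref{prop-bound}. Applied to $K=P$, that
proposition also shows that $P\subset[-R,R]^d$.

In the relative interior of each facet $F$ choose $d$ affinely independent
points and their barycenter. Approximate the vertical lines through these
points by Lemma \ref{lem-dense}. Since $F$ is not parallel to $e_d$, for large
$t$ we obtain $(R,t)$-visible lines $\ell_0,\ldots,\ell_d$ that cross $F$
transversally at points $p_0,\ldots,p_d$, where $p_1,\ldots,p_d$ are affinely
independent and $p_0$ is in the relative interior of their convex hull. For
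large $t$ there is also an $(R,t)$-visible line that meets the interior of
$P$. Choose $t_0\geq t_1$ such that all this holds for every facet and every
$t\geq t_0$. This choice does not involve $K$.

Now let $t\geq t_0$ and let $K$ agree with $P$ at $w_1,\ldots,w_d,w(t)$. Then
$K\subset[-R,R]^d$. By Lemma \ref{lem-chord}, $K$ and $P$ have the same
intersection with every $(R,t)$-visible line.

Fix a facet $F$. The points $p_0,\ldots,p_d$ belong to $K$, and $p_0$ is an
endpoint of $K\cap\ell_0=P\cap\ell_0$. So $K$ has a supporting hyperplane at
$p_0$. This hyperplane must contain $p_1,\ldots,p_d$, and hence it is the
affine hull of $F$. Since $K$ contains an interior point of $P$, it lies on
the same side of this hyperplane as $P$.

As $F$ was arbitrary, $K\subset P$. A closed proper subset of $P$ has smaller
volume than $P$, and so $K=P$.
\end{proof}

\section{A universal set of translates: An arithmetic approach}

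The threshold $t_0$ in Theorem \ref{th-one} depends on the size of $P$ and of
its smallest facet. The next result involves no metric data.

\begin{theorem}\label{th-all}
Let $P,Q\subset\R^d$ be polytopes that have at most $n$ facets together. If
they agree at $w(t)$ for $18d^4n^6$ consecutive integers $t$, then $P=Q$.
\end{theorem}

As in \cite{royer1}, we look at the jumps that the facets produce in
(\ref{eq-L}). List the distinct hyperplanes that contain a facet of $P$ or of
$Q$ as
\[
H_j\,=\,\{x\in\R^d\,:\,\langle a_j,x\rangle=h_j\}.
\]
There are at most $n$ of them. For $w\in\Z^d$ put
\begin{equation}\label{eq-group}
\lambda_j(w):=h_j+\langle a_j,w\rangle,\qquad
A_j:=\{\langle a_j,z\rangle:z\in\Z^d\},\qquad
G_j(w):=\frac{A_j}{\lambda_j(w)},
\end{equation}
where the last definition requires $\lambda_j(w)\neq0$. The hyperplane
$s(H_j+w)$ contains a lattice point exactly when $s\in G_j(w)$. The rank of
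this subgroup of $\R$ may be any number from $1$ to $d$.

\begin{definition}
Two subgroups $G,G'\subset\R$ are \emph{$n$-close} if $G\cap G'$ has index at
most $n$ in each of them.
\end{definition}

We show that cancellation of the jumps forces two of the groups $G_j(w)$ to be
$n$-close, and then that this is rare along the moment curve.

\subsection{Cancellation of the jumps}

\begin{proposition}\label{prop-close}
Suppose that $P\neq Q$, that $P$ and $Q$ agree at $w$, and that
$\lambda_j(w)\neq0$ for all $j$. Then $G_j(w)$ and $G_k(w)$ are $n$-close for
some $j\neq k$.
\end{proposition}

\begin{proof}
Write $G_j:=G_j(w)$ and $\alpha_j(y):=\langle a_j,y\rangle/\lambda_j(w)$. Then
$G_j=\alpha_j(\Z^d)$ and $H_j+w=\{y:\alpha_j(y)=1\}$. In particular, the
linear forms $\alpha_j$ are distinct. With $f:=\one_{P+w}-\one_{Q+w}$, the
hypothesis reads
\begin{equation}\label{eq-zero}
\sum_{z\in\Z^d}f(z/s)\,=\,0\qquad(s>0).
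\end{equation}

\emph{Step 1: the jumps.} Call $y\in\R^d$ \emph{generic} if the numbers
$\alpha_j(y)$ are distinct and nonzero. For generic $y$ with $\alpha_j(y)>0$,
let $\varphi_j(y)$ be the jump of $s\mapsto f(y/s)$ at $s=\alpha_j(y)$, that
is, the right limit minus the left limit. Put $\varphi_j(y):=0$ for all other
$y$.

The value $f(y/s)$ depends only on the signs of the numbers $\alpha_k(y)-s$.
Hence $\varphi_j$ is constant on each of the finitely many open cones that
make up the generic set. If $\varphi_j(y)\neq0$, then $y/\alpha_j(y)$ lies in
$(P\cup Q)+w$. So, for some constant $C$,
\begin{equation}\label{eq-support}
\varphi_j(y)\neq0\quad\Longrightarrow\quad|y|\leq C\alpha_j(y).
\end{equation}
Taking jumps in (\ref{eq-zero}) gives
\begin{equation}\label{eq-jump}
\sum_j\ \sum_{z\in\Z^d,\ \alpha_j(z)=s}\varphi_j(z)\;+\;e(s)\,=\,0
\qquad(s>0),
\end{equation}
where $e(s)$ is the total jump of the terms with non-generic $z$. These $z$
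lie in finitely many hyperplanes. They contribute at some $s\leq S$ only if
$|z|\leq CS$, and the absolute values of the jumps of one term add up to at
most $4$. Therefore
\begin{equation}\label{eq-error}
\sum_{0<s\leq S}|e(s)|\,=\,O(S^{d-1})\qquad(S\to\infty).
\end{equation}

Since $P\neq Q$, some facet-defining half-space of one polytope, say $P$, is
not a facet-defining half-space of the other. Let $H_1$ be its boundary. On
the generic points of the cone over the corresponding facet of $P+w$, the
function $\one_{P+w}$ contributes a fixed sign $\varepsilon=\pm1$ to
$\varphi_1$, and elsewhere it contributes zero. If $H_1$ contains no facet of
$Q$, then $\one_{Q+w}$ contributes nothing. Otherwise $Q$ lies on the opposite
side of $H_1$, and $-\one_{Q+w}$ contributes $\varepsilon$ or zero. In both
cases,
\begin{equation}\label{eq-sign}
\varepsilon\varphi_1\geq0,\ \hbox{ with strict inequality on a nonempty open
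set.}
\end{equation}

\emph{Step 2: averaging against characters.} Let $V:=\Q G_1\subset\R$ and
$\J:=\{j:\Q G_j=V\}$. We regard $V$ also as a subset of the real vector space
$V_\R:=V\otimes_\Q\R$, whose dimension is the rank of $G_1$. The inclusion
$V\subset\R$ extends to a linear form $\iota:V_\R\to\R$. Whenever
$G_j\subset V$, the homomorphism $\alpha_j:\Z^d\to V$ extends to a linear map
$\pi_j:\R^d\to V_\R$ with $\iota\circ\pi_j=\alpha_j$. This map is onto exactly
when $j\in\J$.

Let $\Omega\subset V_\R$ be the complement of the finitely many proper
subspaces $\pi_j(\R^d)$ with $\Q G_j\subsetneq V$. For a continuous function
$\psi$ on $V_\R$ with compact support in $\Omega$, set
\[
\mu_j\,:=\,\int_{\R^d}\varphi_j(y)\,\psi(\pi_jy)\,dy\qquad(j\in\J).
\]
The integrand has bounded support by (\ref{eq-support}), and it is Riemann
integrable. The set $\pi_1^{-1}(\Omega)$ is dense. So, by (\ref{eq-sign}), we
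can fix $\psi\geq0$ such that $\mu_1\neq0$.

Let $\xi:V\to\Q$ be $\Q$-linear and let $S$ be a positive integer. For each
positive $s\in V$, multiply (\ref{eq-jump}) by
$S^{-d}\psi(s/S)\,\mathrm{e}^{2\pi i\xi(s)}$, and sum over these $s$. Only
values $s=O(S)$ occur, because $\iota$ is bounded on the support of $\psi$.
Hence only lattice points with $|z|=O(S)$ occur. We let $S\to\infty$ and
examine the contributions.

\begin{itemize}
\item The contribution of $e$ tends to zero by (\ref{eq-error}).
\item If $G_j\not\subset V$, then $\{z\in\Z^d:\alpha_j(z)\in V\}$ has rank less
than $d$, since $V$ is a $\Q$-space. So the contribution of $j$ tends to zero.
\item If $\Q G_j\subsetneq V$, the contribution of $j$ is zero by the choice of
$\Omega$.
\item If $j\in\J$, the contribution of $j$ is
\[
S^{-d}\sum_{z\in\Z^d}\varphi_j(z/S)\,\psi(\pi_j(z/S))\,
\mathrm{e}^{2\pi i\xi(\alpha_j(z))}.
\]
The last factor is a character of $\Z^d$ of finite order. On each coset of its
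kernel we have a Riemann sum. So the limit is $\mu_j$ if the character is
trivial, and zero otherwise.
\end{itemize}
For $j\in\J$ let $G_j^*:=\{\xi:\xi(G_j)\subset\Z\}$, a lattice of full rank in
$\mathrm{Hom}_\Q(V,\Q)$. We have proved that
\begin{equation}\label{eq-dual}
\sum_{j\in\J}\mu_j\,\one_{G_j^*}(\xi)\,=\,0\qquad\hbox{for every }\xi.
\end{equation}

\emph{Step 3: the densest dual lattice.} Let $\J_0:=\{j\in\J:\mu_j\neq0\}$.
This set is nonempty. Choose $j\in\J_0$ for which $G_j^*$ has the least
covolume, with respect to a fixed basis. By (\ref{eq-dual}), $G_j^*$ is the
union of its finite-index subgroups $G_j^*\cap G_k^*$,
$k\in\J_0\setminus\{j\}$. The reciprocals of their indices add up to at least
$1$. Hence, for some $k\in\J_0\setminus\{j\}$,
\[
[G_k^*:G_j^*\cap G_k^*]\,\leq\,[G_j^*:G_j^*\cap G_k^*]\,\leq\,n,
\]
where the first inequality follows from the choice of $j$. The dual lattice of
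$G_j^*\cap G_k^*$ is $G_j+G_k$. Thus
\[
[G_j^*:G_j^*\cap G_k^*]\,=\,[G_j+G_k:G_j]\,=\,[G_k:G_j\cap G_k],
\]
and likewise with $j$ and $k$ exchanged. So $G_j$ and $G_k$ are $n$-close.
\end{proof}

\subsection{Close groups along the moment curve}

Groups of rank at least two can be preserved by infinitely many multipliers,
such as the units of a real number field. The next lemma handles this with the
classical fact that a nonzero algebraic integer has a conjugate of modulus at
least one.

\begin{lemma}\label{lem-gap}
Let $A,B\subset\R$ be nonzero finitely generated subgroups of rank at most
$d$. Let $p_0,q_0$ be nonzero real polynomials of degree at most $d$ such that
$r:=p_0/q_0$ is not constant. Let $T$ be the set of integers $t$ such that
$p_0(t)q_0(t)\neq0$ and the groups $r(t)A$ and $B$ are $n$-close.

Then there is a set $Z\subset\C$ of at most $2d^2$ points with the following
property. For every $N\geq1$, a block of $N$ consecutive integers at distance
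at least $8dn^2N$ from every point of $Z$ contains at most $2d$ elements of
$T$.
\end{lemma}

\begin{proof}
If $\#T\leq2d$, take $Z=\emptyset$. Assume from now on that $\#T\geq2d+1$.

The set $F:=\{x\in\R:x\,\Q A\subset\Q A\}$ is a subring of $\R$ that contains
$\Q$. For a nonzero $a\in A$, the map $x\mapsto xa$ embeds it into $\Q A$.
Hence $F$ is a number field of degree at most $d$.

Let $t,t'\in T$ and $u:=r(t)/r(t')$. By closeness, there are positive integers
$\nu_1,\nu_2\leq n$ with $\nu_1r(t)A\subset B$ and $\nu_2B\subset r(t')A$.
With $\nu:=\nu_1\nu_2$ we get $\nu uA\subset A$. Therefore
\begin{equation}\label{eq-integer}
u\in F,\quad\hbox{and $\nu u$ is an algebraic integer for some integer }
1\leq\nu\leq n^2.
\end{equation}

Fix $t_*\in T$. We claim that $r/r(t_*)$ has coefficients in $F$. Impose the
conditions $p(t)=q(t)r(t)/r(t_*)$ at $2d+1$ points of $T$ on polynomials $p,q$
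of degree at most $d$. These are $2d+1$ homogeneous linear equations over $F$
in $2d+2$ unknowns, so there is a nonzero solution over $F$. The polynomial
$r(t_*)pq_0-qp_0$ has degree at most $2d$ and $2d+1$ roots, so it vanishes.
Thus $r/r(t_*)=p/q$. We cancel the common factors of $p$ and $q$ over $F$,
after which neither of them vanishes on $T$.

For an embedding $\sigma:F\to\C$, let $p^\sigma$ and $q^\sigma$ be obtained by
applying $\sigma$ to the coefficients. Let $Z$ be the set of all roots of all
the polynomials $p^\sigma q^\sigma$. Then $\#Z\leq2d^2$.

Suppose that $t,t'\in T$ lie in a block as in the statement. For each
$\sigma$,
\[
\sigma(u)\,=\,\frac{p^\sigma(t)\,q^\sigma(t')}{p^\sigma(t')\,q^\sigma(t)}
\]
is a product of at most $2d$ factors $(1+x)^{\pm1}$, where
$x=(t-t')/(t'-\zeta)$ and $\zeta\in Z$. Here $|x|\leq\eta:=1/(8dn^2)$, so each
factor is within $2\eta$ of $1$. Hence
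\[
|\sigma(u)-1|\,\leq\,(1+2\eta)^{2d}-1\,\leq\,\mathrm{e}^{1/(2n^2)}-1
\,<\,\frac1{n^2}.
\]
By (\ref{eq-integer}), $\nu(u-1)$ is an algebraic integer all of whose
conjugates have modulus less than $1$. It must be zero, that is, $r(t)=r(t')$.
As $r$ takes each value at most $d$ times, the block contains at most $d$
elements of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-all}]
Suppose that $P\neq Q$. The polynomials $t\mapsto\lambda_j(w(t))$ are nonzero
and have degree at most $d$. Their coefficient vectors are $(h_j,a_j)$, so no
two of them are proportional. By (\ref{eq-group}), the groups $G_j(w(t))$ and
$G_k(w(t))$ are $n$-close if and only if $r_{jk}(t)A_j$ and $A_k$ are, where
\[
r_{jk}(t)\,:=\,\lambda_k(w(t))/\lambda_j(w(t)).
\]
Apply Lemma \ref{lem-gap} to each pair $j<k$, and let $Z$ be the union of the
resulting sets. Then $\#Z\leq d^2n(n-1)$.

Put $N:=dn^2+1$. Since $dn^2\geq17$, we have $17d^3n^4N\leq18d^4n^6$. So the
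given integers contain $17d^3n^4$ adjacent blocks of length $N$. A point of
$Z$ is at distance less than $8dn^2N$ from at most $16dn^2+1$ of these blocks,
and
\[
d^2n(n-1)(16dn^2+1)\,<\,17d^3n^4.
\]
Hence some block is at distance at least $8dn^2N$ from every point of $Z$.

In this block, at most $dn$ integers are roots of some $\lambda_j(w(t))$. By
Lemma \ref{lem-gap}, at most $2d\binom n2$ further integers make two of the
groups $G_j(w(t))$ $n$-close. Together these are at most $dn^2<N$ integers. At
any remaining $t$ in the block, Proposition \ref{prop-close} shows that $P$
and $Q$ do not agree at $w(t)$. This is a contradiction.
\end{proof}

Neither of Theorems \ref{th-one} and \ref{th-all} contains the other. The
first uses the least possible number of translates and puts no restriction on
the competing convex set, but its last translate depends on $P$. The second
uses one fixed set of translates, but bounds the number of facets of both
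polytopes. We do not know whether the dependence on $n$ can be removed.

\end{document}
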